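\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{qa}{Question A}
\newtheorem*{qb}{Question B}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\T{{\bf T}}
\def\PP{{\mathcal P}}
\def\SG{{\mathcal S}}
\def\II{{\mathcal I}}
\def\epsilon{\varepsilon}
\def\leq{\leqslant}
\def\geq{\geqslant}

\title{Multi-hypercyclic tuples of operators are hypercyclic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that if finitely many orbits of a commuting tuple of
operators on a complex locally convex space have dense union, then
one of these orbits is dense. It follows that the commuting tuples
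$(T_1,\dots,T_n)$ and $(T_1^{k_1},\dots,T_n^{k_n})$ have the same
hypercyclic vectors for any positive integers $k_1,\dots,k_n$. Thus
the theorem of Costakis and Peris and the theorem of Ansari extend to
all finitely generated commutative semigroups of operators, with no
restriction on the dimension or on the spectra. Complex scalars,
finite generation and commutativity are all indispensable.
\end{abstract}

\section{Introduction}

All topological vector spaces in this article are Hausdorff and,
unless real scalars are mentioned, complex. Operators are linear and
continuous. We write $\N=\{1,2,\dots\}$, $\Z_+=\N\cup\{0\}$,
$\TT=\{t\in\C:|t|=1\}$ and $\PP=\C[z_1,\dots,z_n]$. A {\it monomial}
is a polynomial $z^\alpha=z_1^{\alpha_1}\dots z_n^{\alpha_n}$ with
$\alpha\in\Z_+^n$. Once a tuple $\T=(T_1,\dots,T_n)$ of pairwise
commuting operators on a space $X$ is fixed, we abbreviate
$a(T_1,\dots,T_n)v$ to $av$ for $a\in\PP$ and $v\in X$. The {\it
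orbit} of $x\in X$ is the set
$$
O(\T,x)=\{z^\alpha x:\alpha\in\Z_+^n\}.
$$
If it is dense, then $\T$ is called {\it hypercyclic} and $x$ is
called a {\it hypercyclic vector} for $\T$. For $k\in\N$ we put
$\T^{[k]}=(T_1^k,\dots,T_n^k)$.

Two basic rigidity theorems are known for $n=1$, see the book
\cite{bm}. Ansari \cite{ans} proved that an operator and its powers
have the same hypercyclic vectors. Costakis \cite{cos} and Peris
\cite{per} confirmed the conjecture of Herrero \cite{her} that if a
finite union of orbits is dense, then so is one of the orbits. Both
statements also follow from the theorem of Bourdon and Feldman
\cite{bf} on somewhere dense orbits, and Wengenroth \cite{wen} showed
that local convexity is not needed for them. The study of hypercyclic
tuples was initiated by Feldman \cite{feld}, and the problems about
matrices left open there were treated by Shkarin \cite{shk}. It is
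natural to ask whether the two rigidity theorems survive for tuples.

\begin{qa} If finitely many orbits of a commuting tuple have dense
union, must one of them be dense$\,?$
\end{qa}

\begin{qb} If $(T_1,\dots,T_n)$ is hypercyclic, must
$(T_1^{k_1},\dots,T_n^{k_n})$ be hypercyclic for all
$k_1,\dots,k_n\in\N\,?$
\end{qb}

Over the real field both answers are negative already in dimension
one; multi-hypercyclic semigroups of real matrices are described by
Ayadi and Marzougui \cite{am}. Over the complex field, Feldman
\cite{feld} proved that somewhere dense orbits are dense when $X$ is
finite dimensional (see also Abels and Manoussos \cite{abm}), and
when the algebra generated by $\T$ satisfies a condition on the point
spectra of the dual operators \cite[Theorem~5.5]{feld}. This settles
both questions in those cases. We know of no earlier result for
general tuples on an infinite dimensional space.

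The proofs for $n=1$ rest on the fact that every non-zero polynomial
in a hypercyclic operator has dense range. Tuples have no such
property. For instance, on the $\ell_2$-valued Hardy space of the
unit disc, let $T_1$ apply twice the backward shift to the values and
let $T_2$ be the multiplication by $2+\zeta$. The pair $(T_1,T_2)$ is
hypercyclic, while $T_2-\lambda I$ has non-dense range whenever
$|\lambda-2|<1$. Nevertheless, both questions have affirmative
answers.

\begin{theorem}\label{main} Let $\T$ be a commuting tuple of
operators on a complex locally convex space $X$ and let
$x_1,\dots,x_r\in X$. If $O(\T,x_1)\cup\dots\cup O(\T,x_r)$ is dense
in $X$, then $O(\T,x_j)$ is dense in $X$ for some $j$.
\end{theorem}

\begin{corollary}\label{powers} Let $\T=(T_1,\dots,T_n)$ be a
commuting tuple of operators on a complex locally convex space, let
$k_1,\dots,k_n\in\N$ and let $\lambda_1,\dots,\lambda_n$ be roots of
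unity. Then $\T$ and $(\lambda_1T_1^{k_1},\dots,\lambda_nT_n^{k_n})$
have the same hypercyclic vectors.
\end{corollary}

If Theorem~\ref{main} fails, then $X$ is covered by several closures
of orbits. We inscribe into one of them a ball of a seminorm which
cannot be enlarged. A monodromy argument for the factors of a sum of
two $k$-th powers then forces this seminorm to satisfy a
Cauchy--Schwarz type inequality on a large invariant set. The next
result says that such a seminorm sees only finitely many dimensions.

\begin{theorem}\label{finite} Let $\T=(T_1,\dots,T_n)$ be a commuting
tuple of operators on a topological vector space $X$, let $\rho$ be a
continuous seminorm on $X$ and let $x\in X$, $k,e\in\N$ and
$M\geq1$. Suppose that
\begin{itemize}\itemsep-2pt
\item[\rm(i)] $q^ex$ belongs to the closure of $O(\T^{[k]},x)$ for
every $q\in\PP;$
\item[\rm(ii)] $\rho(a^kb^kv)^2\leq M\rho(a^{2k}v)\rho(b^{2k}v)$ for
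all $a,b\in\PP$ and $v\in\PP x$.
\end{itemize}
Then for each $j$ there is a non-zero polynomial $g$ in one variable
such that $\rho(g(T_j)v)=0$ for all $v\in\PP x$.
\end{theorem}

For a tuple of Hilbert space operators with a commuting normal
extension, the norm satisfies (ii) with $k=M=1$. Hence
Theorem~\ref{finite} contains Feldman's theorem \cite{feld} that such
a tuple is never hypercyclic in infinite dimension. The use of
logarithmic convexity of orbits as an obstruction to density is
familiar from the theory of hyponormal operators, see Bourdon
\cite{bou}.

\section{Finite covers by closures of orbits}

In this section $\T$ is a commuting tuple on a topological vector
space $X$, $k\in\N$ and $x_1,\dots,x_r\in X$. We denote by $L_j$ the
closure of $O(\T^{[k]},x_j)$ and assume that
$$
\text{the sets $L_1,\dots,L_r$ cover $X$ and none of them can be
omitted.}
$$
Such a family will be called a {\it minimal $k$-cover}. Minimal
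covers and connectedness are standard tools in the case $n=1$, see
\cite{cos,per}. We put
$$
U_j=X\setminus\bigcup_{l\neq j}L_l\quad\text{and}\quad
\SG=\{a\in\PP:aL_j\subseteq L_j\ \text{for all $j$}\}.
$$
Thus $U_j$ is an open subset of $L_j$, consisting of the points that
lie in no other member of the cover, and $\SG$ is a multiplicative
semigroup.

\begin{lemma}\label{cover} For $a,b\in\PP$ the following hold.
\begin{itemize}\itemsep-2pt
\item[\rm(a)] $x_j\in U_j$ and $\PP x_j$ is dense in $X$.
\item[\rm(b)] If $ax_j\in L_l$, then $aL_j\subseteq L_l$.
\item[\rm(c)] If $ax_j\in L_j$ for one $j$, then $a\in\SG$.
\item[\rm(d)] $a^{r!}\in\SG$.
\item[\rm(e)] If $abx_j\in U_l$, then $bx_j\in U_m$ for some $m$.
\end{itemize}
\end{lemma}

\begin{proof} Statement (b) holds because $L_l$ is closed and
invariant under $\T^{[k]}$. Taking $a=1$ in (b) and using minimality,
we get $x_j\in U_j$. The closure of the linear space $\PP x_j$
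contains the non-empty open set $U_j$. This gives (a).

Let $ax_j\in L_j$. If $f\in\PP$ and $fx_j\in L_l$, then $afx_j\in
fL_j\subseteq L_l$ by (b). By (a), such vectors $fx_j$ approximate
$x_l$. Hence $ax_l\in L_l$ for every $l$, and (c) follows from (b).

By (b), there is a self-map $\pi$ of $\{1,\dots,r\}$ with
$aL_j\subseteq L_{\pi(j)}$ for all $j$. It has a periodic point of
some period $p\leq r$. By (c), $a^p\in\SG$, which implies (d).

To prove (e), suppose that $bx_j\in L_m\cap L_{m'}$. If $ax_m\in
L_i$, then $abx_j\in L_i$ by (b), and so $i=l$. Thus $ax_m\in U_l$.
Similarly, $ax_{m'}\in U_l$. By (a), we can choose $c\in\PP$ with
$cx_m$ so close to $x_{m'}$ that $cx_m\in U_{m'}$ and $acx_m\in U_l$.
If $cx_l\in L_i$, then $c(ax_m)\in L_i$ by (b), and again $i=l$. By
(c), $c\in\SG$. Therefore $cx_m\in L_m\cap U_{m'}$ and $m=m'$.
\end{proof}

\begin{lemma}\label{collapse} For every prime ideal $P$ of $\PP$,
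there is $w\in\PP\setminus P$ such that $wX\subseteq
L_1\cap\dots\cap L_r$.
\end{lemma}

\begin{proof} Note first that for any $i$ and $l$ there is $b\notin
P$ with $bx_l\in U_i$. Indeed, Lemma~\ref{cover}(a) provides $b$ with
$bx_l\in U_i$, and if $b\in P$ we add a small non-zero constant to
$b$.

Write $i\to l$ if $aL_i\subseteq L_l$ for some $a\in\SG\setminus P$.
This relation is reflexive, and it is transitive since $P$ is prime.
Fix $i$, put $J=\{l:i\to l\}$ and suppose that $J\neq\{1,\dots,r\}$.
Pick $a_1\notin P$ such that $a_1x_i\in U_m$ with $m\notin J$. The
polynomial $a_\lambda=1-\lambda+\lambda a_1$ belongs to $P$ for at
most one $\lambda\in\C$. The other values of $\lambda$ form a
connected set containing $0$ and $1$. Hence for one of these values
$$
a_\lambda x_i\in L_l\cap L_{l'}\quad\text{with $l\in J$ and
$l'\notin J$.}
$$
Choose $b\notin P$ with $bx_l\in U_i$. By Lemma~\ref{cover}(b),
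$a_\lambda bx_l\in L_l\cap L_{l'}$. By parts (b) and (c) of the same
lemma, $a_\lambda b\in\SG\setminus P$ and $l\to l'$. Then $i\to l'$,
which is a contradiction.

Thus for all $i$ and $l$ there is $a_{il}\in\SG\setminus P$ with
$a_{il}L_i\subseteq L_l$. The product $w$ of all the $a_{il}$ lies
outside $P$ and maps each $L_i$ into each $L_l$.
\end{proof}

\begin{lemma}\label{rotate} Let $\omega$ be a primitive root of unity
of order $r!$ and let $h(s)$ be a Laurent polynomial in $s$ with
coefficients in $\PP$. If
$$
h(s)h(\omega s)\dots h(\omega^{r!-1}s)\,x_j\in U_l\quad\text{for all
$s\in\TT$},
$$
then $j=l$.
\end{lemma}

\begin{proof} For $0\leq m\leq r!$, let $H_m(s)$ be the product of
the first $m$ factors, with $H_0=1$. By Lemma~\ref{cover}(e),
$H_m(s)x_j$ belongs to one of the disjoint open sets $U_1,\dots,U_r$.
Since $\TT$ is connected, this set $U_{j_m}$ does not depend on $s$.
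Two of the indices $j_0,\dots,j_r$ coincide, say $j_m=j_{m+p}$ with
$1\leq p\leq r$. We have $H_{m+p}(s)=H_p(\omega^ms)H_m(s)$. If
$H_p(\omega^ms)x_{j_m}\in L_i$, then $H_{m+p}(s)x_j\in L_i$ by
Lemma~\ref{cover}(b), and so $i=j_m$. By Lemma~\ref{cover}(c),
$H_p(s)\in\SG$ for all $s\in\TT$. Since $p$ divides $r!$, the
polynomial $H_{r!}(s)$ is a product of polynomials of the form
$H_p(s')$ with $s'\in\TT$. Hence $H_{r!}(s)x_j\in L_j\cap U_l$ and
$j=l$.
\end{proof}

\section{Seminorms satisfying a Cauchy--Schwarz inequality}

In this section and the next one, the hypotheses of
Theorem~\ref{finite} are in force. We define a seminorm on $\PP$ by
$$
\|f\|=\max\{\rho(z^{k\delta}fx):\delta\in\{0,1\}^n\}.
$$
It follows from (ii) that
\begin{equation}\label{cs}
\|a^kb^kf\|^2\leq M\|a^{2k}f\|\,\|b^{2k}f\|\quad\text{for
$a,b,f\in\PP$.}
\end{equation}
Moreover, if $\kappa,\kappa',\kappa''\in\Z_+^n$ and
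$\kappa'+\kappa''=2\kappa$, then
\begin{equation}\label{mid}
\rho(z^{k\kappa}fx)^2\leq
M\rho(z^{k\kappa'}fx)\,\rho(z^{k\kappa''}fx)\quad\text{for
$f\in\PP$.}
\end{equation}
Indeed, with $\kappa_0$ the coordinatewise minimum of $\kappa'$ and
$\kappa''$, we have $\kappa'=\kappa_0+2\alpha$ and
$\kappa''=\kappa_0+2\beta$ for some $\alpha,\beta\in\Z_+^n$, and (ii)
applies to $a=z^\alpha$, $b=z^\beta$ and $v=z^{k\kappa_0}fx$.

Let $N=n+1$. Given polynomials $p_1,q_1,\dots,p_N,q_N$, we write
\begin{equation}\label{QI}
Q_I=\prod_{j\in I}p_j\prod_{j\notin I}q_j\quad\text{for
$I\subseteq\{1,\dots,N\}$.}
\end{equation}
The next lemma exploits the finite number of generators: any $n+1$
vectors in $\R^n$ are linearly dependent. Its proof includes a
maximum principle in the spirit of the theorem of Hyers and Ulam
\cite{hu} on approximately convex functions.

\begin{lemma}\label{cube} If all the vectors $p_jx$ and $q_jx$ belong
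to the closure of $O(\T^{[k]},x)$, then there is
$J\subseteq\{1,\dots,N\}$ such that
$$
\|Q_Jf\|\leq M\max_{I\neq J}\|Q_If\|\quad\text{for all $f\in\PP$.}
$$
\end{lemma}

\begin{proof} Assume first that $p_j=z^{k\alpha_j}$ and
$q_j=z^{k\beta_j}$ with $\alpha_j,\beta_j\in\Z_+^n$. Consider the
affine map
$$
\xi:[0,1]^N\to[0,\infty)^n,\quad
\xi(t)=\sum_{j=1}^N\bigl(t_j\alpha_j+(1-t_j)\beta_j\bigr).
$$
Then $Q_I=z^{k\xi({\bf1}_I)}$, where the vertex ${\bf1}_I$ of the
cube is the indicator of $I$. Choose $c\in\R^N$ with $\sum
c_j(\alpha_j-\beta_j)=0$ and $\max|c_j|=1$. Put $J=\{j:c_j>0\}$ and
$t^*={\bf1}_J-c$. Then $t^*\in[0,1]^N$ and $\xi(t^*)=\xi({\bf1}_J)$.
Looking at a coordinate with $|c_j|=1$, we see that $t^*$ lies on a
facet $F$ of the cube which does not contain ${\bf1}_J$.

Fix $f\in\PP$ and set
$$
\Phi(t)=\max\bigl\{\rho(z^{k\kappa}fx):\kappa\in\Z^n\cap
(\xi(t)+[0,1]^n)\bigr\}.
$$
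Then $\Phi({\bf1}_I)=\|Q_If\|$ and $\Phi(t^*)=\|Q_Jf\|$. The function
$\Phi$ takes finitely many values. Let $\mu$ be its maximum on $F$
and $E$ its maximum on the vertices of $F$. It suffices to show that
$\mu\leq ME$.

Let $t\in F$ and $\kappa\in\Z^n\cap(\xi(t)+[0,1]^n)$. Rounding each
coordinate of $t$ to a nearest integer gives a vertex $t''$ of $F$
such that $t'=2t-t''$ belongs to $F$. We have
$2\kappa-\xi(t'')-\xi(t')\in[0,2]^n$. Hence there is
$\delta\in\{0,1\}^n$ for which the integer points
$\kappa''=\xi(t'')+\delta$ and $\kappa'=2\kappa-\kappa''$ lie in
$\xi(t'')+[0,1]^n$ and $\xi(t')+[0,1]^n$, respectively. By
(\ref{mid}), $\rho(z^{k\kappa}fx)^2\leq M\mu E$. Thus $\mu^2\leq M\mu
E$, as required.

Now consider the general case and suppose that the conclusion fails.
Then for each $J$ there is $f_J\in\PP$ such that
\begin{equation}\label{strict}
\|Q_Jf_J\|>M\|Q_If_J\|\quad\text{for all $I\neq J$.}
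\end{equation}
Each number $\|Q_If_J\|$ either does not involve $p_1$ or has the
form $\|p_1h\|$, where $h$ does not involve $p_1$. For fixed $h$, the
latter depends continuously on the vector $p_1x$. So we can replace
$p_1$ by a monomial $z^{k\alpha}$ and keep all the finitely many
inequalities (\ref{strict}). Doing the same with
$q_1,p_2,\dots,q_N$, one at a time, we contradict the first part of
the proof.
\end{proof}

\begin{lemma}\label{scales} Suppose that $\|\cdot\|$ is a norm on
$\C[z_1]$. Then there are non-zero $A,B\in\C[z_1]$ with the following
property. For all $d\in\N$ and $R>0$, there is a non-zero
$f\in\C[z_1]$ such that the numbers $r_i=\|A^{d-i}B^if\|$ satisfy
$r_{i+1}\geq Rr_i$ for $0\leq i<d$.
\end{lemma}

\begin{proof} Let $S$ be the multiplication by $z_1^k$ on the normed
space $\C[z_1]$. If $S$ is unbounded, put $A=1$ and $B=z_1^k$.

Suppose that $S$ is bounded. For non-zero $g\in\C[z_1]$, let
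$\Sigma_g$ be the set of $\lambda\in\C$ for which $S-\lambda I$ is
not bounded below on $g\,\C[z_1]$. This is the approximate point
spectrum of a bounded operator on a non-zero Banach space, namely the
completion of $g\,\C[z_1]$. Hence it is compact and non-empty. Since
$\Sigma_{gh}\subseteq\Sigma_g\cap\Sigma_h$, all the sets $\Sigma_g$
have a common point $\lambda$. Put $A=(z_1^k-\lambda)^k$ and $B=1$.
Then the multiplication by $A$ is not bounded below on
$A^{d-1}\C[z_1]$.

In both cases $r_1/r_0$ can be made arbitrarily large by the choice
of $f$. Since $A$ and $B$ are $k$-th powers, (\ref{cs}) gives
$r_i^2\leq Mr_{i-1}r_{i+1}$ for $0<i<d$. It remains to choose $f$
with $r_1/r_0\geq RM^d$.
\end{proof}

\section{Proof of Theorem~\ref{finite}}

By symmetry, we may assume that $j=1$. It is enough to find a
non-zero $g\in\C[z_1]$ with $\|g\|=0$. Indeed, in that case
$\rho(gx)=0$, and (ii) with $a=1$ and $v=gx$ yields $\rho(b^kgx)=0$
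for all $b\in\PP$. The $k$-th powers span $\PP$, because $kb$ is the
coefficient of $t$ in $(1+tb)^k$. Hence $\rho(gv)=0$ for all $v\in\PP
x$.

Suppose, on the contrary, that $\|\cdot\|$ is a norm on $\C[z_1]$,
and take $A$ and $B$ from Lemma~\ref{scales}. Enumerate the subsets
of $\{1,\dots,N\}$ as $J_1,\dots,J_m$ and put
$$
K=4M,\quad d=eNm\quad\text{and}\quad\epsilon=2^{-d-1}K^{-2}.
$$
For $1\leq j\leq N$ and $1\leq l\leq m$, define
$c_{j,l}\in[K^{-2},K^2]$ by
$$
c_{j,1}\dots c_{j,l}=\begin{cases}K&\text{if $j\in J_l$,}\\
K^{-1}&\text{if $j\notin J_l$.}\end{cases}
$$
We choose numbers $1=\theta_1\geq\theta_2\geq\dots\geq\theta_{m+1}>0$
and non-zero $f_1,\dots,f_m\in\C[z_1]$ such that
\begin{equation}\label{gap}
r_{l,i}\leq\epsilon\,\theta_l\,r_{l,i+1}\quad\text{and}\quad
\theta_{l+1}\,r_{l,i+1}\leq\epsilon\,r_{l,i}\quad\text{for $0\leq
i<d$},
\end{equation}
where $r_{l,i}=\|A^{d-i}B^if_l\|>0$. This is done inductively. Given
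$\theta_l$, Lemma~\ref{scales} provides $f_l$ satisfying the first
inequality, and the second one holds for all sufficiently small
$\theta_{l+1}$.

Let $Q_I$ be defined by (\ref{QI}) with
$$
p_j=\prod_{l=1}^m(A+c_{j,l}\theta_lB)^e\quad\text{and}\quad
q_j=\prod_{l=1}^m(A+\theta_lB)^e.
$$
By (i), these polynomials satisfy the hypothesis of Lemma~\ref{cube}.
Each $Q_I$ is a product of $d$ binomials $A+c\,\theta_\nu B$ with
$K^{-2}\leq c\leq K^2$, and each index $\nu$ occurs $eN$ times.

Fix $l$ and expand $Q_If_l$ into $2^d$ terms. We call {\it principal}
the term that takes the second summand from the binomials with
$\nu\leq l$ and the first summand from the others. Its norm is
$\gamma_l\pi_I$, where
$$
\gamma_l=(\theta_1\dots\theta_l)^{eN}\,r_{l,eNl}>0\quad\text{and}\quad
\pi_I=K^{e(|I\cap J_l|-|I\setminus J_l|)}.
$$
Any other term is obtained from the principal one by switching the
choice of the summand in some binomials, one after another. By
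(\ref{gap}), each switch multiplies the norm by at most
$K^2\epsilon=2^{-d-1}$. Therefore
$$
\tfrac12\gamma_l\pi_I\leq\|Q_If_l\|\leq\tfrac32\gamma_l\pi_I.
$$
Since $\pi_{J_l}\geq K\pi_I$ for $I\neq J_l$, we obtain
$$
\|Q_{J_l}f_l\|\geq\tfrac K3\|Q_If_l\|>M\|Q_If_l\|\quad\text{for all
$I\neq J_l$.}
$$
This holds for every $l$ and contradicts Lemma~\ref{cube}. \qed

\section{Proof of Theorem~\ref{main} and Corollary~\ref{powers}}

Let $\T$ and $x_1,\dots,x_r$ be as in Theorem~\ref{main}, with
$X\neq\{0\}$. If some $T_i$ has non-dense range, then the points
$z^\alpha x_j$ with $\alpha_i>0$ lie in a nowhere dense subspace, and
the union of the orbits remains dense after $T_i$ is deleted from the
tuple. So we may assume that each $T_i$ has dense range. Deleting
superfluous vectors, we may also assume that the closures
$L_1,\dots,L_r$ of the orbits form a minimal $1$-cover. We have to
show that $r=1$. Suppose that $r\geq2$, and let $U_j$ be as in
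Section~2.

First we observe that
\begin{equation}\label{inside}
O(\T,x_j)\subseteq U_j\quad\text{for each $j$.}
\end{equation}
Indeed, $z^\alpha$ has dense range, so the closures of the sets
$z^\alpha L_l\subseteq L_l$ cover $X$. Since $x_j\in U_j$, it follows
that $x_j$ is in the closure of $z^\alpha L_j$. If $z^\alpha x_j\in
L_l$, then $z^\alpha L_j\subseteq L_l$, whence $x_j\in L_l$ and
$l=j$.

Put $k=r!$. The $\T^{[k]}$-orbits of the vectors $z^\beta x_j$ with
$\beta\in\{0,\dots,k-1\}^n$ and $1\leq j\leq r$ have dense union.
Among these vectors we choose $x'_1,\dots,x'_{r'}$ so that the
closures $L'_1,\dots,L'_{r'}$ of their $\T^{[k]}$-orbits form a
minimal $k$-cover. Let
$$
W=\{w\in\PP:wX\subseteq L'_1\cap\dots\cap L'_{r'}\}\quad
\text{and}\quad Y=\{wv:w\in W,\ v\in X\}.
$$
The set $Y$ is contained in each $L'_i$ and is invariant under $\PP$.

\begin{lemma}\label{circle} Let $u\in X$, $y\in Y$ and $a,b\in\PP$.
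If
\begin{equation}\label{loop}
u+t^{-1}(a+tb)^ky\in U_1\quad\text{for all $t\in\TT$},
\end{equation}
then $u\in U_1$.
\end{lemma}

\begin{proof} We assume that $u\in L_j$ and show that $j=1$. Since
$\TT$ is compact, the pairs $(u,y)$ satisfying (\ref{loop}) form an
open subset of $X\times X$. In view of (\ref{inside}), we may
therefore assume that $u\in U_j$. Choose $i$ with $u\in L'_i$. If
$x'_i=z^\beta x_l$, then $L'_i\subseteq L_l$, and so $l=j$. The
vector $y$ also belongs to $L'_i$. Using openness once more, we find
monomials $\mu$ and $\nu$ such that
$$
z^\beta\bigl(\mu^k+t^{-1}(a+tb)^k\nu^k\bigr)x_j\in U_1\quad\text{for
all $t\in\TT$.}
$$
The factor $z^\beta$ can be removed, because $X\setminus U_1$ is
invariant under $\T$. Let $\omega$ be a primitive root of unity of
order $k$, let $\eta\in\C$ satisfy $\eta^k=-1$ and put
$$
h(s)=\mu-\eta s^{-1}(a+s^kb)\nu.
$$
Then for $s\in\TT$ and $t=s^k$,
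$$
\prod_{m=0}^{k-1}h(\omega^ms)=\prod_{m=0}^{k-1}
\bigl(\mu-\omega^{-m}\eta
s^{-1}(a+tb)\nu\bigr)=\mu^k+t^{-1}(a+tb)^k\nu^k.
$$
Lemma~\ref{rotate}, applied to the cover $L_1,\dots,L_r$, gives
$j=1$.
\end{proof}

\begin{lemma}\label{seminorm} There is a continuous seminorm $\rho$
on $X$ such that
\begin{equation}\label{ball}
x_1+v\in U_1\quad\text{whenever $\rho(v)<1$}
\end{equation}
and
\begin{equation}\label{holder}
\rho(a^kb^ky)^2\leq4^{k^3}\rho(a^{2k}y)\,\rho(b^{2k}y)\quad\text{for
all $a,b\in\PP$ and $y\in Y$.}
\end{equation}
\end{lemma}

\begin{proof} Continuous seminorms satisfying (\ref{ball}) exist,
since $X$ is locally convex and $U_1$ is a neighbourhood of $x_1$.
The pointwise infimum of a chain of such seminorms is again such a
seminorm. By Zorn's lemma, there is a minimal one, which we denote by
$\rho$. We claim that
\begin{equation}\label{binom}
k\rho(a^{k-1}by)\leq\sum_{0\leq m\leq k,\ m\neq1}\binom
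km\rho(a^{k-m}b^my)\quad\text{for $a,b\in\PP$ and $y\in Y$.}
\end{equation}
Denote the right-hand side by $C$, put $u=ka^{k-1}by$ and consider
the seminorm
$$
\rho'(v)=\inf_{\lambda\in\C}\bigl(\rho(v-\lambda
u)+C|\lambda|\bigr).
$$
Clearly $\rho'\leq\rho$ and $\rho'(u)\leq C$. Let $\rho'(v)<1$ and
choose $\lambda$ with $\rho(v-\lambda u)+C|\lambda|<1$. For
$t\in\TT$, the vector
$$
v-\lambda t^{-1}(a+tb)^ky=(v-\lambda u)-\lambda\sum_{m\neq1}\binom
kmt^{m-1}a^{k-m}b^my
$$
has $\rho$-seminorm less than $1$. By (\ref{ball}), we can apply
Lemma~\ref{circle} to the vectors $x_1+v$ and $-\lambda y\in Y$. This
gives $x_1+v\in U_1$. Thus $\rho'$ satisfies (\ref{ball}). By
minimality, $\rho'=\rho$, and (\ref{binom}) follows.

Now fix $a,b\in\PP$ and $y\in Y$. Put $D=2^k$ and
$\sigma_j=\rho(a^{2k-j}b^jy)$ for $0\leq j\leq2k$. Suppose that the
maximum of $\sigma_jD^{(j-k)^2}$ is positive and is attained at an
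index $i$ with $0<i<2k$. Interchanging $a$ and $b$ if necessary, we
may assume that $i\leq k$. Let $\tau=D^{2(i-k)}$. Since
$(j-k)^2-(i-k)^2=(j-i)^2+2(j-i)(i-k)$, we have
$$
\tau^{j-i}\sigma_j\leq\sigma_i/D\quad\text{for all $j\neq i$.}
$$
Apply (\ref{binom}) to $a$, $\tau b$ and $a^{k-i+1}b^{i-1}y$, and
divide by $\tau$. The result is
$$
k\sigma_i\leq\sum_{m\neq1}\binom
km\tau^{m-1}\sigma_{i-1+m}\leq\frac{2^k-k}{D}\,\sigma_i<\sigma_i,
$$
which is impossible. Hence $\sigma_k\leq
D^{k^2}\max\{\sigma_0,\sigma_{2k}\}$. Replacing $(a,b)$ by
$(\lambda^{-1}a,\lambda b)$ and taking the infimum over $\lambda>0$,
we get $\sigma_k\leq D^{k^2}\sqrt{\sigma_0\sigma_{2k}}$. This is
(\ref{holder}).
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{main}$] We keep the above
notation, take $\rho$ from Lemma~\ref{seminorm} and consider the
ideal
$$
\II=\{a\in\PP:\rho(av)=0\ \text{for all $v\in X$}\}.
$$
We claim that for each $j$ it contains a non-zero element of
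$\C[z_j]$. Otherwise $\II$ is disjoint from the multiplicative set
$\C[z_j]\setminus\{0\}$, and so $\II$ is contained in a prime ideal
$P$ disjoint from this set. By Lemma~\ref{collapse} for the cover
$L'_1,\dots,L'_{r'}$, there is $w\in W\setminus P$. Put $x=wx'_1$ and
$e=(r')!$. By Lemma~\ref{cover}(d), $q^ex'_1\in L'_1$ for every
$q\in\PP$. Applying $w$, we see that $x$ satisfies condition (i) of
Theorem~\ref{finite}. Since $\PP x\subseteq Y$, condition (ii)
follows from (\ref{holder}). Hence there is a non-zero $g\in\C[z_j]$
such that $\rho(gwv)=0$ for all $v\in\PP x'_1$. As $\PP x'_1$ is
dense, $gw\in\II\subseteq P$. This is impossible, since neither $g$
nor $w$ belongs to $P$. The claim is proved, and it shows that the
algebra $\PP/\II$ is finite dimensional.

Let $a\in\PP$ and $a_\lambda=1-\lambda+\lambda a$. The determinant of
the multiplication by $a_\lambda$ on $\PP/\II$ is a polynomial in
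$\lambda$ equal to $1$ at $0$. Thus $a_\lambda$ is invertible modulo
$\II$ for all $\lambda$ outside a finite set $\Lambda$ with
$0\notin\Lambda$. For such $\lambda$, there is $b\in\PP$ with
$ba_\lambda-1\in\II$. By (\ref{ball}), $ba_\lambda x_1\in U_1$. By
Lemma~\ref{cover}(e), $a_\lambda x_1$ belongs to one of the disjoint
open sets $U_1,\dots,U_r$. Since $\C\setminus\Lambda$ is connected
and $a_0x_1=x_1\in U_1$, we have $a_\lambda x_1\in U_1$ for all
$\lambda\notin\Lambda$. Letting $\lambda\to1$, we get $ax_1\in L_1$.
Thus $L_1$ contains the dense set $\PP x_1$. Hence $L_1=X$, contrary
to the assumption that $r\geq2$.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{powers}$] First we show that a
hypercyclic vector $x$ for $\T$ is hypercyclic for $\T^{[k]}$ for
every $k\in\N$. As above, we may assume that each $T_i$ has dense
range. The orbit $O(\T,x)$ is the union of the orbits
$O(\T^{[k]},z^\beta x)$ with $\beta\in\{0,\dots,k-1\}^n$. By
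Theorem~\ref{main}, one of them is dense. The operator
$z^{(k,\dots,k)-\beta}$ has dense range and maps this orbit into
$O(\T^{[k]},x)$. Hence the latter is dense.

Now let ${\bf R}=(\lambda_1T_1^{k_1},\dots,\lambda_nT_n^{k_n})$ and
choose $m\in\N$ such that $\lambda_j^m=1$ for all $j$. With
$k=mk_1\dots k_n$, we have
$$
O(\T^{[k]},x)\subseteq O({\bf R}^{[m]},x)\subseteq O(\T,x)\cap O({\bf
R},x).
$$
The first part of the proof, applied to $\T$ and to ${\bf R}$, shows
that $O(\T,x)$ is dense if and only if $O({\bf R},x)$ is dense.
\end{proof}

\section{Remarks}

Theorem~\ref{main} and Corollary~\ref{powers} also hold for
supercyclicity, that is, with the sets $\C\cdot O(\T,x)$ in place of
the orbits. Indeed, there are $a,b\in\C$ generating a dense
multiplicative subsemigroup of $\C$, see \cite{feld}, and it suffices
to adjoin $aI$ and $bI$ to the tuple. The same pair shows that the
roots of unity in Corollary~\ref{powers} cannot be replaced by
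arbitrary unimodular numbers: $(a,b)$ is hypercyclic on $\C$, while
$(|a|,|b|)$ is not.

Complex scalars are essential. The pair $(-2,\frac13)$ is hypercyclic
on $\R$. The pair $(4,\frac19)$ of its squares is not, although the
orbits of $1$ and $-1$ under this pair have dense union.

Finite generation is essential too. The nowhere vanishing functions
are dense in the complex space $C(\TT)$. Take a countable
multiplicative group $G$ of such functions which is dense in
$C(\TT)$, and let $G_0$ be its subgroup of functions with even
winding number. Acting by multiplication, $G_0$ has two orbits whose
union is $G$. Neither of them is dense, because the winding number is
stable under small perturbations.

Nor can commutativity be dropped. The connected Lie group of positive
multiples of the matrices from $SU(1,1)$ acts transitively on each of
the sets $\{|v_1|>|v_2|\}$ and $\{|v_1|<|v_2|\}$ in $\C^2$. A
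finitely generated dense subgroup of it has two orbits with dense
union and has no dense orbit.

Finally, local convexity was used only once, to produce a continuous
seminorm satisfying (\ref{ball}). For a single operator it is
unnecessary \cite{wen}. We do not know whether Theorem~\ref{main}
holds in every complex topological vector space.

\end{document}
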